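\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\newcommand{\con}{\operatorname{Cont}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\DS}{\mathbf{DS}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bX}{{\bf X}}
\newcommand{\cL}{\mathrel{\mathcal L}}
\newcommand{\cR}{\mathrel{\mathcal R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}{Question}

\begin{document}

\title{Strongly non-finitely based monoids with and without isoterms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite monoid is \emph{strongly non-finitely based} if it lies in no finitely based variety generated by a finite semigroup. We prove that a finite monoid whose regular elements form a submonoid embeds into a finitely based finite monoid as soon as one of the words $xt_1x\cdots t_kx$ is not an isoterm for it. The converse holds unless the monoid satisfies one explicit commutation law.

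We also construct a strongly non-finitely based monoid whose only isoterms are the words without repeated variables. So this property, unlike that of being inherently non-finitely based, cannot in general be recognized by isoterms.
\end{abstract}

\maketitle

\section{Introduction}

An algebra is \emph{finitely based} (FB) when finitely many of its identities imply all the others, and \emph{non-finitely based} (NFB) when this is not so. By a theorem of McKenzie \cite{RM}, no algorithm tells the two kinds of finite algebras apart. For finite semigroups, criteria are known only in special classes; see the survey \cite{MV}. One such class consists of the Rees quotients $S(W)$ of a free monoid over the ideal of all words that are not factors of words in $W$, where $W$ is a single word with at most two non-linear variables. It was treated by O.~Sapir \cite{OS}.

A word $\bu$ is an \emph{isoterm} for a monoid if the monoid satisfies no identity $\bu\approx\bv$ with $\bv\ne\bu$. The criterion of \cite{OS} is stated in terms of isoterms, and so is the main general result on the subject. A finite semigroup is \emph{inherently non-finitely based} (INFB) if it lies in no FB locally finite variety. M.~Sapir \cite{MS,MS1} proved that this happens precisely when all Zimin words are isoterms for it. As is pointed out in \cite{OS}, what remains is to understand the NFB semigroups that are not INFB.

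Volkov \cite{MV} proposed a notion better suited to finite semigroups. A finite semigroup is \emph{strongly non-finitely based} (SNFB) if it lies in no FB finitely generated variety. A finite monoid is SNFB exactly when it embeds into no FB finite monoid (Lemma~\ref{embed}). Gusev, O.~Sapir and Volkov \cite{GSV}, building on \cite{SV}, found the first SNFB semigroup that is not INFB. They showed that a finite monoid is SNFB if every \emph{sparse} word is an isoterm for it. A word is sparse if a linear variable stands between any two occurrences of the same variable. In the other direction, no finite monoid $S(W)$ is SNFB \cite{JS}, and finite orthodox completely regular semigroups are FB \cite{Ra}, although a finite completely simple semigroup can be NFB \cite{Ma}.

\begin{question}\label{q1}
Which finite monoids are SNFB? Can they be recognized by their isoterms?
\end{question}

We answer the first part for a large class of monoids, in which the Zimin words are replaced by the words
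\[\bX_k=xt_1xt_2x\cdots t_kx.\]
Let $M$ be a finite monoid whose regular elements form a submonoid; a weaker hypothesis will do. In Theorem~\ref{main} we prove that if some $\bX_k$ is not an isoterm for $M$, then $M$ embeds into an FB finite monoid. This applies, for instance, to the direct product of any finite completely regular monoid with any finite monoid $S(W)$. If all $\bX_k$ are isoterms, then $M$ is SNFB unless it satisfies a commutation law $\sigma_c$. This law fails, for example, whenever $M$ has a non-abelian subgroup.

The second part of Question~\ref{q1} has a negative answer. In Theorem~\ref{example} we construct an SNFB monoid that satisfies $xyx\approx x^2yx\approx xyx^2$, so that no word with a repeated variable is an isoterm for it. We do not obtain a description of all SNFB monoids; the cases left open are listed at the end.

\section{The words $\bX_k$ and how to apply an identity inside a long word}

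Words are elements of the free monoid $\mathfrak A^*$ over a countable set of \emph{variables}. A substitution may send a variable to the empty word. We write $\con(\bu)$ for the \emph{content} of $\bu$, that is, its set of variables, and $\bu(X)$ for the word obtained by deleting the variables outside $X$. A variable is \emph{linear} in $\bu$ if it occurs there exactly once. A \emph{block} is a maximal factor without linear variables.

Varieties are varieties of monoids unless we say otherwise. A monoid is FB as a monoid if and only if it is FB as a semigroup \cite{MV}. We use Birkhoff's theorem that the identities of a locally finite variety in at most $m$ variables have a finite basis. If $M$ is FB, then there is a number $m$ such that the two sides of any identity of $M$ are joined by a chain of \emph{steps} $\Theta(\bu)\to\Theta(\bv)$. Here $\bu\approx\bv$ is an identity of $M$ with sides of length at most $m$, and $\Theta$ erases no variable.

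\begin{lemma}\label{embed}
For a finite monoid $M$ the following are equivalent:

(i) $M$ is not SNFB;

(ii) $M$ lies in an FB variety generated by a finite monoid;

(iii) $M$ embeds into an FB finite monoid.
\end{lemma}

\begin{proof}
Let $M$ lie in the semigroup variety generated by an FB finite semigroup $S$. The monoids in that variety form an FB locally finite variety. A finite monoid dividing $S^r$ divides a product of monoids $eSe$ with $e^2=e$. Hence the product of all these monoids generates it, and (i) implies (ii). If $M\in\var N$, then $M\times N$ has the same identities as $N$, so (ii) implies (iii). Clearly (iii) implies (i).
\end{proof}

In a finite monoid, the exponent $\omega$ stands for any $n>0$ such that all $n$-th powers are idempotent. Put $\bz=(ac)^\omega acb\,(cb)^\omega$. We need four laws:
\begin{align*}
\sigma_p&:& x^\omega s\,x\,t\,x^\omega&\approx x^\omega s\,x^{\omega+1}t\,x^\omega,\\
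\sigma_c&:& (xy)^\omega s\,xy\,t\,(xy)^\omega&\approx(xy)^\omega s\,yx\,t\,(xy)^\omega,\\
\sigma_\ell&:& (ab)^\omega s\,\bz\,t\,a^\omega&\approx(ab)^\omega s\,\bz^{\omega+1}t\,a^\omega,\\
\sigma_r&:& b^\omega s\,\bz\,t\,(ab)^\omega&\approx b^\omega s\,\bz^{\omega+1}t\,(ab)^\omega.
\end{align*}

Let $\DS$ be the class of finite monoids whose regular $\mathcal D$-classes are subsemigroups. For an idempotent $e$ of a monoid $M$, let $H_e$ be the maximal subgroup at $e$, and put $M_e=\{a\in M\mid e\in MaM\}$.

\begin{fact}[{\cite[Chapter 8]{Al}, \cite[Section 3]{GSV}}]\label{ds}
(i) If $M\in\DS$, then $M_e$ is a submonoid, $eM_ee=H_e$, and every element of $M_eeM_e$ lies in a subgroup.

(ii) If a finite monoid $M$ is not in $\DS$, then $\var M$ contains the Brandt monoid $B_2^1$, which consists of the $2\times2$ matrix units, $0$ and $1$. Hence $M$ is NFB by \cite{MS}.
\end{fact}

Part (i) also holds in every completely regular monoid. In such a monoid, words with the same content are $\mathcal D$-related. A word is $\mathcal R$-related to each of its prefixes of full content, and $\mathcal L$-related to each of its suffixes of full content. See \cite{PR}.

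\begin{lemma}\label{long}
Let $M\in\DS$ and $\bp=\bp_1\cdots\bp_k$, where $k\ge|M|$ and each $\bp_i$ contains all variables of a word $\bu$. Under every evaluation in $M$, the value of $\bp$ lies in the ideal generated by the value of $\bu^\omega$. If all $\bp_i$ have the same content, then $M$ satisfies $\bp\approx\bp^{\omega+1}$.
\end{lemma}

\begin{proof}
Two of the $k+1$ prefixes $\bp_1\cdots\bp_i$ have the same value. So the value of $\bp$ is $\alpha e\beta$, where $\alpha$ and $\beta$ are the values of a prefix and a suffix of $\bp$, and $e$ is the value of some $(\bp_{i+1}\cdots\bp_j)^\omega$ with $i<j$. The values of the variables of $\bp_j$ lie in $M_e$. Now apply Fact~\ref{ds}(i).
\end{proof}

\begin{lemma}\label{iso}
For a finite monoid $M$ the following are equivalent:

(i) $M\in\DS$ and $M$ satisfies $\sigma_p$;

(ii) $\bX_{2|M|}$ is not an isoterm for $M$;

(iii) some word in $x$ and linear variables, with no factor $x^2$, is not an isoterm for $M$.
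\end{lemma}

\begin{proof}
If (i) holds, then by Lemma~\ref{long} the middle $x$ of $\bX_{2|M|}$ can be replaced by $x^{\omega+1}$. So (i) implies (ii), and clearly (ii) implies (iii).

Assume (iii). Commutative monoids and completely regular monoids satisfy (i), so let $M$ be neither. Then the identities of $M$ preserve the content, the linear variables and their order. Add a new linear variable at each end of the identity given by (iii). Between two consecutive linear variables $s$ and $t$, its left side has $x^i$ with $i\le1$, and its right side has $x^j$ with $j\ne i$.

This identity fails in $B_2^1$. Indeed, send $x$ to $e_{12}$, and send the linear variables to matrix units so that the left side is non-zero, using the index $2$ at every empty block. The right side is then $0$. Hence $M\in\DS$.

Delete the linear variables other than $s$ and $t$, multiply by suitable powers of $x$, and substitute $sx$ for $s$ if $\min(i,j)=0$. We obtain
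\[x^\omega sxtx^\omega\approx x^{\omega+\alpha}sx^{1+d}tx^{\omega+\beta}\]
with $d\ge1$. Applying this identity $\omega$ times gives $\sigma_p$.
\end{proof}

\section{A law that holds in every FB finite monoid with long isoterms}

The following argument refines that of \cite{GSV}. The new point is to use a word in which any two variables are close to each other at most once.

\begin{prop}\label{necessary}
Every FB finite monoid $N$ lies in $\DS$ and satisfies $\sigma_p$ or $\sigma_c$.
\end{prop}

\begin{proof}
We have $N\in\DS$ by Fact~\ref{ds}. Suppose that $\sigma_p$ fails. Let $m$ bound the steps for $N$. Put $k=|N|$ and $d=m+1$, and choose a prime $r>2d^k$. Walk on $\mathbb Z/r\mathbb Z$ in $k$ stages, making $r$ jumps of size $d^j$ at stage $j$, where $0\le j<k$. Write down $x_i$ after each jump that lands on $i$, and call the resulting word $\bw$. Each stage produces all $r$ variables, so $N$ satisfies $\bw\approx\bw^{\omega+1}$ by Lemma~\ref{long}.

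Take two positions of $\bw$ at distance at most $m$. The jumps between them add up to a positive integer less than $r/2$. Its digits in base $d$ determine the number of jumps and the stage of the first one. Hence the two positions carry different variables, and this unordered pair of variables determines the two positions.

Consider a step with $\Theta(\bu)=\bw\ne\Theta(\bv)$. No factor of length $2$ occurs twice in $\bw$, so $\Theta$ sends each non-linear variable of $\bu$ to a single variable. Therefore no block of $\bu$ contains a variable twice, and any two variables lie together in at most one block. By Lemma~\ref{iso}, $\bu$ becomes an isoterm if we delete all its non-linear variables but one. Hence $\bv$ is obtained from $\bu$ by permuting variables inside blocks.

Choose variables $x,y$ in one block whose order is changed. We may assume that this block lies between linear variables $s$ and $t$. Deleting all other variables, we get an identity
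\[\bp\,s\,xy\,t\,\bq\approx\bp\,s\,yx\,t\,\bq\]
with the \emph{same} words $\bp,\bq\in\{x,y\}^*$ on both sides. Put $e=(xy)^\omega$, substitute $es$ for $s$ and $te$ for $t$, and multiply by $e$ on both sides. The factors $e\bp e$ and $e\bq e$ lie in $H_e$. Cancelling them gives $\sigma_c$.
\end{proof}

\section{An SNFB monoid whose isoterms have no repeated variables}

Let $T$ be the syntactic monoid of the regular language
\[L=\{a,b\}^*\,s\,\{a,c\}^*\,c\,\{b,c\}^*\,t\,\{a,b\}^*\]
over $\{a,b,c,s,t\}$. The condition on the part between $s$ and $t$ says that some occurrence of $c$ follows all $a$'s and precedes all $b$'s. Let $B$ be the free idempotent monoid on five generators.

By \cite{GR}, $B$ is finite. Moreover, if two words are equal in a free idempotent monoid, then they have the same content, and for each variable $x$ their longest prefixes without $x$ are equal there, as are their longest suffixes without $x$. Deleting all variables but five, we obtain the following.

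\begin{fact}\label{band}
Let $B$ satisfy $\bp s\bg t\bq\approx\bp's\bg't\bq'$, where $s$ and $t$ are linear on both sides.

(i) The words $\bp,\bg,\bq$ have the same contents as $\bp',\bg',\bq'$ respectively. The first occurrences of variables come in the same order in $\bg$ and in $\bg'$.

(ii) Suppose that $x,y\in\con(\bg)$, and that all $x$'s precede all $y$'s both in $\bg$ and in $\bg'$. Then the same variables occur between the last $x$ and the first $y$ in $\bg$ and in $\bg'$.
\end{fact}

\begin{theorem}\label{example}
The monoid $T\times B$ is SNFB. It satisfies $xyx\approx x^2yx\approx xyx^2$, and its isoterms are precisely the words without repeated variables.
\end{theorem}

\begin{proof}
Let a word $\bw$ over $\{a,b,c,s,t\}$ contain two disjoint occurrences of a factor $\bu$, and let $\bw'$ be obtained by squaring one of them. We check that $\bw\in L$ if and only if $\bw'\in L$. This is clear unless $\bw=\bp s\bg t\bq$, where $\bp,\bq\in\{a,b\}^*$, $\bg\in\{a,b,c\}^*$, and the squared occurrence lies in $\bg$. If $\bu$ misses $a$ or $b$, squaring does not affect the existence of the required occurrence of $c$. If $\bu$ contains both, then $\bw'\notin L$. In this case $\bw\notin L$ too. For either the second copy of $\bu$ lies in $\bg$, and then some $b$ precedes some $a$ in $\bg$, or else $\bu\in\{a,b\}^*$, and then $a$ and $b$ are adjacent in $\bg$.

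So $T\times B$ satisfies the stated identities, and no word with a repeated variable is an isoterm. Words without repeated variables are isoterms, since $T$ is neither commutative nor completely regular.

Suppose that $T\times B\in\var N$ for an FB finite monoid $N$, and let $m$ bound the steps for $N$. By Fact~\ref{band}(i), $\sigma_c$ fails in $B$. So $N$ lies in $\DS$ and satisfies $\sigma_p$, by Proposition~\ref{necessary}. Put $r=m+3$ and
\[{\bf y}=x_1\cdots x_r,\qquad \bp=\prod_{j=1}^{|N|}\prod_{i=1}^r x_it_{ij},\qquad \bq=\prod_{j=1}^{|N|}\prod_{i=1}^r t'_{ij}x_i.\]
By Lemma~\ref{long}, $N$ satisfies
\begin{equation}\label{forced}
\bp\,s\,{\bf y}\,t\,\bq\approx\bp\,s\,{\bf y}^{\omega+1}t\,\bq.
\end{equation}
Call a word \emph{tame} if it has the form $\bp's\bg t\bq'$, where
\begin{itemize}
\item $\bp'$ and $\bq'$ arise from $\bp$ and $\bq$ by raising occurrences of the variables $x_i$ to positive powers, and $\con(\bg)=\con({\bf y})$;
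\item in $\bg$ all $x_1$'s precede all $x_r$'s, and each of $x_2,\dots,x_{r-1}$ occurs between the last $x_1$ and the first $x_r$.
\end{itemize}
The left side of \eqref{forced} is tame and the right side is not. We get a contradiction by showing that every step preserves tameness.

Let $\Theta(\bu)=\bp's\bg t\bq'$ be tame. Identities of $N$ preserve the linear variables and their order. So, by Fact~\ref{band}(i), the word $\Theta(\bv)=\bp''s\bg't\bq''$ satisfies the first condition. A variable of $\bu$ whose image contains $s$ or $t$ is linear. Splitting such variables into several linear ones, we may assume that
\[\bu=\bu_1s\bu_2t\bu_3,\qquad \bv=\bv_1s\bv_2t\bv_3,\qquad \Theta(\bu_2)=\bg,\qquad \Theta(\bv_2)=\bg'.\]

The image of a non-linear variable of $\bu$ contains no linear variable of $\Theta(\bu)$. If such a variable occurs in $\bu_1\bu_3$, its image is therefore a power of a single $x_j$. There are at most $m$ such variables. So we can choose $i$ with $1<i<r$ such that $x_i$ occurs in none of their images. Let $\pi$ send $x_1,x_i,x_r$ to $a,c,b$ respectively, and erase the other $x_j$.

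Define a substitution $\Psi$ as follows. It fixes $s$ and $t$, erases the linear variables of $\bu$ that lie in $\bu_1\bu_3$, and agrees with $\pi\Theta$ on the remaining variables. Then $\Psi(\bu_1\bu_3)\in\{a,b\}^*$ and $\Psi(\bu_2)=\pi(\bg)$, so $\Psi(\bu)\in L$. As $T$ satisfies $\bu\approx\bv$, we have $\Psi(\bv)\in L$. By Fact~\ref{band}(i), $\con(\bv_2)=\con(\bu_2)$, whence $\Psi(\bv_2)=\pi(\bg')$. Thus all $x_1$'s precede all $x_r$'s in $\bg'$. Now Fact~\ref{band}(ii) shows that $\Theta(\bv)$ is tame.
\end{proof}

The monoid $S(\{xy\})$ has the same isoterms as $T\times B$, and it is FB \cite{OS}. So isoterms do not determine whether a finite monoid is SNFB.

\section{Some finitely based varieties of completely regular monoids}

The embedding theorem needs a large supply of FB varieties of completely regular monoids. We use three known results.

\begin{itemize}
\item The variety generated by a finite group is FB and contains only finitely many finite simple groups (Oates and Powell \cite{OP}).
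\item Every finite associative ring is FB (Kruse \cite{Kr}, L'vov \cite{Lv}).
\item Let $A$ be a finite set and $G$ a finite group. A \emph{clonoid} is a sequence of subgroups of $G^{A^j}$, $j\ge1$, closed under permuting, identifying and adding arguments. There is no infinite strictly descending chain of clonoids (Aichinger and Mayr \cite[Section 5]{AM}).
\end{itemize}

\begin{prop}\label{cr}
Every finite completely regular monoid lies in an FB finitely generated variety of completely regular monoids.
\end{prop}

\begin{proof}
Let the given monoid satisfy $x^{n+1}\approx x$. Call a variety \emph{good} if it is FB and finitely generated, satisfies this identity, and contains the semilattices. The variety of semilattices is good. As in \cite{OP}, we add the divisors of the given monoid one at a time, in order of size. So let $C$ be such a divisor, and let a good variety $\mathcal W=\var A$, with $A$ finite, contain all proper divisors of $C$ but not $C$. We must find a good variety containing $\mathcal W$ and $C$. Fix a finite basis $\Sigma$ of $\mathcal W$ in variables $x_1,\dots,x_k$, closed under swapping sides.

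As $C$ is not a semilattice, it has a minimal non-trivial congruence $\theta\subseteq\mathcal D$. Let $J$ be a lowest $\mathcal D$-class on which $\theta$ is non-trivial. The restrictions to $J$ of $\theta$, $\theta\cap\mathcal L$ and $\theta\cap\mathcal R$, extended by equality, are congruences. So $\theta$ is trivial outside $J$. If $a\mathrel\theta b$, then $a\mathrel\theta a^nb$ and $a\cR a^nb\cL b$. By minimality, $\theta\subseteq\mathcal L$ or $\theta\subseteq\mathcal R$. Up to duality, there are two cases.

\smallskip
{\bf Case 1:} $\theta\subseteq\mathcal L$ and $\theta\cap\mathcal R$ is trivial.

Here $a\mathrel\theta b$ implies $a^nb=a$. We use a standard expansion of $\mathcal W$ by left zeros (compare \cite{PR}). Define $\mathcal K$ by $x^{n+1}\approx x$ and the identities
\[(p\bu q)^n\,p\bv q\approx p\bu q\qquad(\bu\approx\bv\in\Sigma).\]
It contains $\mathcal W$ and $C$. Write $\bw_x$ for the longest prefix of $\bw$ without $x$. We claim that $\mathcal K$ satisfies $\bw\approx\bw'$ if and only if $\mathcal W$ satisfies $\bw_x\approx\bw'_x$ for every $x\in\mathfrak A$.

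The latter condition defines a fully invariant congruence that contains the defining identities of $\mathcal K$, so it is necessary. Conversely, the relation $a^nb=a$ is transitive. So $\mathcal K$ satisfies $\bw^n\bw'\approx\bw$ whenever $\mathcal W$ satisfies $\bw\approx\bw'$. Suppose that the condition holds, and let $x$ be the variable whose first occurrence comes last in $\bw$, and hence in $\bw'$. By induction on the content, $\bw_x=\bw'_x$ in $\mathcal K$. Then $\bw\cR\bw_xx\cR\bw'$, and so $\bw'=\bw^n\bw'=\bw$ in $\mathcal K$.

By the claim, $\mathcal K$ is locally finite. If $\bw_x$ and $\bw'_x$ have different values in $A$, identify the variables other than $x$ that have equal values. We get an instance of $\bw\approx\bw'$ in at most $|A|+1$ variables that fails in $\mathcal K$. Hence $\mathcal K$ is good.

\smallskip
{\bf Case 2:} $\theta\subseteq\mathcal H$.

The $\theta$-classes of the idempotents of $J$ are isomorphic to one group $N$. By the Rees theorem and the minimality of $\theta$, they are minimal normal subgroups of the maximal subgroups in $J$. Let $\mathcal U=\var(C\times A)$. Define $\mathcal K$ by the identities of $\mathcal U$ in at most $m$ variables, where $m$ is large enough for the finitely many requirements below. Then $\mathcal K$ is FB, and its $m$-generated members lie in $\mathcal U$. We prove that $\mathcal K$ is finitely generated.

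The variety $\mathcal K$ satisfies $x^{n+1}\approx x$ and $(p\bu q)^n\approx(p\bv q)^n$ for all $\bu\approx\bv\in\Sigma$. So words equal in $\mathcal W$ are $\mathcal H$-related in $\mathcal K$. The groups in $\mathcal K$ lie in the variety generated by the subgroups of $C\times A$. A semigroup is locally finite if it maps to a locally finite one with locally finite preimages of idempotents \cite{Br}. Hence $\mathcal K$ is locally finite.

Take $S\in\mathcal K$, an idempotent $e\in S$, an identity $\sigma=(\bu\approx\bv)\in\Sigma$ and a tuple $\tau=(p,s_1,\dots,s_k,q)\in S_e^{k+2}$. Put
\[\Phi_\sigma(e,\tau)=\bigl(ep\,\bu(s_1,\dots,s_k)\,qe\bigr)\bigl(ep\,\bv(s_1,\dots,s_k)\,qe\bigr)^{-1}\in H_e.\]
In $C\times A$, the first component of this element is $\theta$-related to that of $e$, and the second equals that of $e$.

An equation in $H_e$ involving $e$ and arbitrary elements of $S_e$ can be written as an identity: replace $e$ by $(y\bw y)^n$, where $\bw$ is the product of the other variables. So any finitely many such equations valid in $C\times A$ may be assumed valid in $\mathcal K$.

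\smallskip
{\bf Case 2.1:} $N$ is abelian, of prime exponent $\ell$.

We may assume that, for fixed $e$, the elements $\Phi_\sigma(e,\tau)$ commute and have order dividing $\ell$. Let $\Lambda$ be the monoid algebra $\mathbb F_\ell[C^{k+2}]$. For a finite set $X$, let $F(X)$ be the free unital associative $\mathbb F_\ell$-algebra on $X\times\{1,\dots,k+2\}$. Let $I(X)\subseteq F(X)$ consist of the identities of $\Lambda$. Each monomial of $F(X)$ determines a tuple in $(X^*)^{k+2}$. Given $\varphi\colon X\to S_e$, we thus obtain a homomorphism $\Phi$ from the additive group $F(X)^\Sigma$ to $H_e$. It sends a monomial with tuple $\tau$, placed in coordinate $\sigma$, to $\Phi_\sigma(e,\varphi(\tau))$.

There are finitely many identities of $\Lambda$ whose instances under substitution of monomials span every $I(X)$. To obtain them, take each polynomial $f$ of a finite basis, multiply it by new variables on both sides, and substitute sums of at most $\deg f$ new variables for its variables. By inclusion and exclusion, longer sums give nothing new.

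For each of these identities $\sum_j c_j\mu_j(y_1,\dots,y_d)$, where the $\mu_j$ are monomials, the equation
\[\prod_j\Phi_\sigma\bigl(e,\mu_j(\tau_1,\dots,\tau_d)\bigr)^{c_j}=e\]
holds in $C\times A$, because the corresponding formal sum of tuples vanishes in $\Lambda$. So we may assume that it holds in $\mathcal K$. Then every map $\Phi$ vanishes on $I(X)^\Sigma$.

Let $Z_i(X)$ be the intersection of the kernels of the maps $\Phi$, over all $i$-generated $S\in\mathcal K$ and all $e$ and $\varphi$. View the elements of $F(X)/I(X)$ as functions $(\Lambda^{k+2})^X\to\Lambda$. For each $i$, the groups $Z_i(X)/I(X)^\Sigma$ form a clonoid with values in the additive group $\Lambda^\Sigma$. These clonoids decrease with $i$. So they are constant from some $i_0\ge|A|$ on.

Let $\bw\approx\bw'$ hold in all $i_0$-generated members of $\mathcal K$, and put $X=\con(\bw)$. The identity holds in $A$, so it has a deduction from $\Sigma$. Each application of an identity $\sigma$ in this deduction gives a monomial in coordinate $\sigma$. Let $\xi\in F(X)^\Sigma$ be their sum. Then always
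\[\Phi(\xi)=(e\varphi(\bw)e)(e\varphi(\bw')e)^{-1}.\]
Hence $\xi$ lies in $Z_{i_0}(X)$, and so in every $Z_i(X)$. For any evaluation $\varphi$ in a member of $\mathcal K$, take $e=\varphi(\bw)^n$. Since $\varphi(\bw)$ and $\varphi(\bw')$ both lie in $H_e$, they are equal. Thus $\mathcal K$ is generated by its free monoid of rank $i_0$.

\smallskip
{\bf Case 2.2:} $N$ is a direct power of a non-abelian simple group.

Let $N(S,e)$ be the subgroup of $H_e$ generated by all $\Phi_\sigma(e,\tau)$. It is normal, since conjugation only changes $p$.

We first show that if $S\in\mathcal U$ is finite, then $N(S,e)$ has no abelian composition factor. We may assume that $S=S_e$. Then $N(S,e)$ is an image of $N(F,e')$, where $F$ is a finite free monoid of $\mathcal U$ and $e'$ lies in its minimal ideal. The monoid $F$ is a subdirect product of submonoids $S'$ of $C$ and of $A$. So $N(F,e')$ is a subdirect product of groups $N(S',e'')$. Such a group is trivial if $S'\in\mathcal W$. Otherwise $S'=C$, and the group is trivial or isomorphic to $N$. This proves the assertion.

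It now suffices to bound the size of a finite subdirectly irreducible monoid $S\in\mathcal K\setminus\mathcal W$. Its least non-trivial congruence lies in $\mathcal H$, so it identifies two elements of some group $G=H_e$.

For a normal subgroup $G'$ of $G$, define a congruence $\beta(G')$ on $S$. It identifies all elements outside $S_e$. It identifies $a,b\in S_e$ when $epaqe$ and $epbqe$ agree modulo $G'$ for all $p,q\in S_e$. On $G$ it is the congruence modulo $G'$. Hence $\beta(1)$ is trivial, and $G$ has a unique minimal normal subgroup. As $S\notin\mathcal W$, it also follows that $N(S,e)\ne1$.

Let $R$ be the solvable radical of $G$. For an $m$-generated submonoid $S_0$ containing $e$, the group $N_0=N(S_0,e)$ is normal in $G\cap S_0$ and has no abelian composition factor. So $N_0$ meets $R$ trivially and centralizes $R\cap S_0$. Consequently $R$ centralizes $N(S,e)$ and does not contain it.

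Choose a simple subnormal subgroup $E/R$ of $N(S,e)R/R$. It is non-abelian and has bounded order, and some $\Phi_\sigma(e,\tau)$ does not centralize it. Choose $S_0$ containing $e$, the entries of $\tau$, and representatives of all cosets in $E/R$. A normal subgroup either contains or centralizes a non-abelian simple subnormal subgroup. So the image of $N_0$ in $G/R$ contains $E/R$, and $E=(N_0\cap E)\times R$. Thus $G$ has a non-abelian simple subnormal subgroup, and its unique minimal normal subgroup is non-abelian.

Put $r=|C\times A|$, and suppose that $S_e$ has distinct elements $a_0,\dots,a_r$. As $\beta(1)$ is trivial, for all $i<j$ there are $p_{ij},q_{ij}\in S_e$ with
\[g_{ij}=(ep_{ij}a_iq_{ij}e)(ep_{ij}a_jq_{ij}e)^{-1}\ne e.\]
Changing $p_{ij}$, we can replace $g_{ij}$ by any conjugate. No non-trivial element of $G$ centralizes a non-trivial normal subgroup. So we can make the iterated commutator of all the $g_{ij}$ non-trivial. In $C\times A$ this commutator is always trivial, because two of the $a_i$ coincide. For large $m$ this is a contradiction. Hence $|S|\le r+1$.
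\end{proof}

\section{A finitely based variety that contains a given monoid}

In this section $M$ is a monoid in $\DS$ that satisfies $\sigma_p$, $\sigma_\ell$ and $\sigma_r$. By Proposition~\ref{cr}, there is an FB variety $\mathcal K=\var D$, with $D$ finite and completely regular, that contains all completely regular divisors of $M$. We may assume that it also contains the two-element left zero and right zero semigroups with an identity adjoined. Then $\mathcal K$-equal words have the same content, the same order of first occurrences and the same order of last occurrences. Fix $n\ge4|M|+2$ such that all $n$-th powers in $M$ and in $D$ are idempotent.

Two distinct variables $x,y$ \emph{alternate} in a word if it has a subsequence $xyxy\cdots$ or $yxyx\cdots$ of length $n$. The factor $\bu$ of $\bp\bu\bq$ is \emph{loose} if each of its variables occurs at least $n$ times in $\bp$ and at least $n$ times in $\bq$, and any two of its variables alternate in $\bp\bu\bq$. A \emph{move} is an identity
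\[\bp\bu\bq\approx\bp\bv\bq,\]
where $\bu$ and $\bv$ are $\mathcal K$-equal and each is loose on its own side.

Moves are closed under substitution and under multiplication by words. Let $\mathcal V$ be the variety they define. Then two words are equal in $\mathcal V$ exactly when they are joined by a chain of moves. We show that $\mathcal V$ contains $M$, is FB and is finitely generated.

\begin{lemma}\label{double}
There is a number $d$ with the following property. If $\bu$ is loose in $\bp\bu\bq$, then $\bp\bu\bq\approx\bp\bu^{n+1}\bq$ follows from moves that hold in $M$ and have at most $d$ variables.
\end{lemma}

\begin{proof}
We use induction on the length of $\bu$. If $\bu$ is a variable, the identity is an instance of the move that replaces the middle $x$ of $\bX_{2n}$ by $x^{n+1}$. This move holds in $M$ by $\sigma_p$ and Lemma~\ref{long}.

Let $\bu=a\bw b$, where $a$ and $b$ are variables, possibly equal. Put $\bz=(ac)^nacb(cb)^n$, with $c$ a new variable, and let $\bar\bz$ be the result of substituting $\bw$ for $c$. The factors $a\bw$ and $\bw b$ are loose and shorter than $\bu$. By induction we can pass from $\bp\bu\bq$ to
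\[\bp'\,(a\bw)^n\,\bar\bz\,(\bw b)^n\,\bq',\qquad\text{where }\bp'=\bp(a\bw)^n,\quad \bq'=(\bw b)^n\bq.\]
In the same way we can pass from $\bp\bu^{n+1}\bq$ to $\bp'(a\bw)^n\bar\bz^{\,n+1}(\bw b)^n\bq'$.

Mark $n$ occurrences of $a$ and $n$ occurrences of $b$ in each of $\bp'$ and $\bq'$. If $a\ne b$, mark at most $n$ further occurrences, as follows. If $\bw$ contains $a$ or $b$, then $a$ and $b$ alternate in $\bp'$ or in $\bq'$, and we mark a subsequence showing this. Otherwise $\bu(a,b)=ab$, and we mark the parts in $\bp$ and $\bq$ of an alternating subsequence of length $n$ in $\bp\bu\bq$. In either case, $\bp'$ or $\bq'$ has a marked alternating subsequence of length $2|M|$.

Replace the unmarked stretches of $\bp'$ and $\bq'$ by distinct linear variables, obtaining $\bp_0$ and $\bq_0$. Then
\[\bp_0\,(ac)^n\,\bz\,(cb)^n\,\bq_0\approx\bp_0\,(ac)^n\,\bz^{n+1}(cb)^n\,\bq_0\]
is a move in boundedly many variables. It holds in $M$ by Lemma~\ref{long} and $\sigma_\ell$ or $\sigma_r$. One of its instances joins the two words above.
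\end{proof}

\begin{lemma}\label{basis}
The variety $\mathcal V$ contains $M$, and it is defined by moves in boundedly many variables.
\end{lemma}

\begin{proof}
Let $\bp\bu\bq\approx\bp\bv\bq$ be a move, and put $X=\con(\bu)$. By Lemma~\ref{double}, it suffices to obtain
\[\bp\,\bu^n\bu^{n+1}\bq\approx\bp\,\bu^n\bv^{n+1}\bq\approx\bp\,\bv^{n+1}\bv^n\bq.\]
So, by symmetry, it suffices to obtain
\begin{equation}\label{goal}
\bp\bu^n\alpha\bq\approx\bp\bu^n\beta\bq\qquad\text{for all $\mathcal K$-equal }\alpha,\beta\in X^*.
\end{equation}
Note that every factor of $\alpha\in X^*$ is loose in $\bp\bu^n\alpha\bq$.

Fix an evaluation $\varphi$ in $M$, and let $M_0=\varphi(X^*)$. Identify two elements of $M_0$ if they give the same products in all contexts $\varphi(\bp\bu^n)M_0\,(\cdot)\,M_0\varphi(\bq)$. By Lemma~\ref{double} the quotient is a completely regular divisor of $M$, so it lies in $\mathcal K$. Thus \eqref{goal} holds in $M$, and $M\in\mathcal V$.

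Now let $\mathcal V_m$ be defined by the moves in at most $m$ variables, where $m\ge d$ is large in terms of $n$ and a fixed finite basis of $\mathcal K$. For $\alpha,\beta\in X^*$, write $\alpha\equiv\beta$ if $\mathcal V_m$ satisfies
\[\bp\bu^n\gamma\alpha\delta\bq\approx\bp\bu^n\gamma\beta\delta\bq\qquad\text{for all }\gamma,\delta\in X^*.\]
The monoid $S=X^*/{\equiv}$ satisfies $x^{n+1}\approx x$ by Lemma~\ref{double}. To prove \eqref{goal} in $\mathcal V_m$, we show that $S\in\mathcal K$.

Take an identity ${\bf f}\approx\bg$ from the basis of $\mathcal K$ and a substitution $\Theta$ into $X^*$. We prove $\Theta({\bf f})\equiv\Theta(\bg)$ by induction on the size of $\con(\Theta({\bf f}))$, the empty case being trivial. Let $x$ be the variable whose last occurrence comes first in $\Theta({\bf f})$, and hence in $\Theta(\bg)$. Let $\gamma$ and $\gamma'$ be the suffixes of these words after the last $x$. Both have content $Y=\con(\Theta({\bf f}))\setminus\{x\}$. Deleting $x$ from $\Theta$ and using induction, we see that $\gamma\cL\gamma'$ in $S$.

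Define $\Theta'$ by shortening each word $\Theta(y)$ that contains $x$ to its suffix beginning with the last $x$. Then $\Theta'({\bf f})$ ends with $x\gamma$, and $\Theta'(\bg)$ ends with $x\gamma'$. We can write
\[\Theta'({\bf f})=\Psi({\bf f}'),\qquad \Theta'(\bg)=\Psi(\bg').\]
Here ${\bf f}'\approx\bg'$ arises from ${\bf f}\approx\bg$ by substituting $xy$ for some of its variables $y$. The substitution $\Psi$ fixes $x$ and sends the other variables into $Y^*$.

Let ${\bf d}$ be the product of the variables of ${\bf f}'$ other than $x$. Then
\[({\bf f}')^n\,{\bf f}'\,{\bf d}^n\,t_1x\cdots t_nx\approx({\bf f}')^n\,\bg'\,{\bf d}^n\,t_1x\cdots t_nx\]
is a move in boundedly many variables. Since $\bq$ contains $n$ occurrences of $x$, this move gives
\[\Theta'({\bf f})\,\Psi({\bf d})^n\equiv\Theta'({\bf f})^n\,\Theta'(\bg)\,\Psi({\bf d})^n.\]
There is a word $\varepsilon$ with $\gamma\Psi({\bf d})^n\varepsilon\equiv\gamma$, because $\Psi({\bf d})\in Y^*$. As $\gamma'\cL\gamma$, we also have $\gamma'\Psi({\bf d})^n\varepsilon\equiv\gamma'$. Multiplying by $\varepsilon$, we get $\Theta'({\bf f})\equiv\Theta'({\bf f})^n\Theta'(\bg)$. Therefore
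\[\Theta({\bf f})\cL\Theta'({\bf f})\cL\Theta'(\bg)\cL\Theta(\bg).\]
Dually, $\Theta({\bf f})\cR\Theta(\bg)$. So both elements lie in $H_e$, where $e=\Theta({\bf f})^n$. Finally, the move ${\bf f}^n{\bf f}\,{\bf f}^n\approx{\bf f}^n\bg\,{\bf f}^n$ shows that they are equal.
\end{proof}

To prove that $\mathcal V$ is finitely generated, we solve its word problem. The \emph{markers} of a word are the first $n$ and the last $n$ occurrences of each variable. The possibly empty factors between consecutive markers are its \emph{gaps}. A \emph{conflict} is a pair of its variables that do not alternate. A move takes place inside a gap, and it preserves the sequence of markers and the set of conflicts.

Let $\bg$ be a word and $\Delta$ a set of pairs of distinct variables. A \emph{$\Delta$-move} replaces a factor of $\bg$ whose content includes no pair from $\Delta$ by a $\mathcal K$-equal word. A \emph{switch} for $\{a,b\}\in\Delta$ is an occurrence of a factor $a\mu b$ or $b\mu a$, where the \emph{interior} $\mu$ contains neither $a$ nor $b$. We identify a switch by its pair and its number from the left.

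Take two switches, with ends at positions $l<r$ and $l'<r'$, and with interiors of contents $Y$ and $Y'$. If $l<l'$ and $r<r'$, their \emph{span} is the word
\[\bg_{\le l}(Y)\;\bg_{(l,r')}\;\bg_{\ge r'}(Y'),\]
where the subscripts indicate intervals of positions. We allow either switch to be absent. In that case nothing is deleted on the corresponding side.

\begin{lemma}\label{inv}
The following data are preserved by $\Delta$-moves:

(i) the number and the directions of the switches for each pair in $\Delta$;

(ii) the content of the interior of each switch;

(iii) the order of the left ends of all switches, including coincidences, and likewise the order of their right ends;

(iv) the value of each span in $\mathcal K$.
\end{lemma}

\begin{proof}
Let the move replace $\bu$ by $\bv$. These words contain at most one variable of each pair, which gives (i). A right end lying in $\bu$ is the first occurrence of its variable in $\bu$, and a left end lying in $\bu$ is the last. As $\bu$ and $\bv$ have the same orders of first and of last occurrences, (ii) and (iii) follow.

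For (iv), suppose that $\bu$ contains position $l$. Then it ends before $r$, so its part after $l$ is a word over $Y$. Thus $\bu$ contributes $\bu(Y)$ to the span, and likewise $\bv$ contributes $\bv(Y)$. The case of position $r'$ is dual. In all other cases, $\bu$ lies inside one of the three intervals.
\end{proof}

\begin{lemma}\label{wp}
Let $\bw$ and $\bw'$ have the same sequence of markers and the same set $\Delta$ of conflicts. If their corresponding gaps have the same data (i)--(iv), then $\mathcal V$ satisfies $\bw\approx\bw'$.
\end{lemma}

\begin{proof}
Consider a gap $\bg$ of $\bw$, and list from left to right the switches that contain no other switch. Let the $i$-th one, for $1\le i\le j$, have interior $\mu_i$ of content $Y_i$. Cut $\bg$ just before the right end of each of these switches, and write
\[\bg=\bg_0\bg_1\cdots\bg_j,\qquad \bp_i=\bg_0\cdots\bg_{i-1},\qquad \bq_i=\bg_i\cdots\bg_j.\]
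Put $Y_0=Y_{j+1}=\emptyset$. The span of switches $i$ and $i+1$ is
\[\Pi_i=\bp_i(Y_i)\,\bg_i\,\bq_{i+1}(Y_{i+1})\qquad(0\le i\le j),\]
where switches $0$ and $j+1$ are absent. Its content is that of the factor strictly between the left end of switch $i$ and the right end of switch $i+1$. This factor contains no switch. So $\con(\Pi_i)$ includes no conflict, and it includes $Y_i$ and $Y_{i+1}$.

The word $\varepsilon_i=(\bq_i(Y_i)\bp_i(Y_i))^n$ is idempotent in $\mathcal K$, has content $Y_i$ and ends with $\mu_i$. Hence $\mu_i\varepsilon_i=\mu_i$ in $\mathcal K$. Working from right to left, we can therefore insert $\varepsilon_i$ at the $i$-th cut by a move. This turns $\bg$ into
\[\Pi_0\,\bg(Y_1)^{n-1}\,\Pi_1\cdots\bg(Y_j)^{n-1}\,\Pi_j.\]
Further moves replace each $\Pi_i$ by $\Pi_i^{n+1}$.

Do this in all gaps of $\bw$ and of $\bw'$. By (ii) and (iii), the minimal switches of corresponding gaps correspond and have the same sets $Y_i$. By (iv), the corresponding words $\Pi_i$ are $\mathcal K$-equal. So are the corresponding words $\bg(Y_i)$, since $\bg$ itself is a span. Replace these factors one at a time. Each replacement is a move, because any two variables of $\Pi_i$ alternate inside $\Pi_i^{n+1}$ and inside its replacement.
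\end{proof}

\begin{lemma}\label{fg}
The variety $\mathcal V$ is generated by a finite monoid.
\end{lemma}

\begin{proof}
A conflict has fewer than $n$ switches. So over a finite alphabet there are only finitely many possibilities for the data in Lemma~\ref{wp}, and $\mathcal V$ is locally finite.

Put $c=4|D|+6$. Suppose that $\mathcal V$ satisfies all instances of $\bw\approx\bw'$ in at most $c$ variables. We show that it satisfies $\bw\approx\bw'$. Deleting all variables but two, we see that $\bw$ and $\bw'$ have the same markers and the same conflicts. Let $\bg$ and $\bg'$ be corresponding gaps.

Say that a substitution \emph{isolates} $x$ if it fixes $x$ and no other image contains $x$. Let $\Delta'$ consist of at most two conflicts. Let $\Theta$ send variables to variables or to the empty word, use at most $c-2$ variables, and isolate the variables of $\Delta'$. We claim that $\Theta(\bg)$ and $\Theta(\bg')$ are joined by $\Delta'$-moves.

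Refine $\Theta$ to a substitution $\Theta'$ that also isolates the variables of the two markers around $\bg$. Identifying or deleting variables creates no new markers. So $\Theta'(\bg)$ and $\Theta'(\bg')$ are corresponding gaps of $\Theta'(\bw)$ and $\Theta'(\bw')$, and the pairs in $\Delta'$ are conflicts of these words. A chain of moves from $\Theta'(\bw)$ to $\Theta'(\bw')$ acts on this gap by $\Delta'$-moves. Undoing the refinement proves the claim.

Apply the claim and Lemma~\ref{inv} to substitutions that delete all variables but four. We find that $\bg$ and $\bg'$ have the same data (i)--(iii). For (iv), fix two switches and an evaluation in $D$. Isolate the variables of their two pairs. Identify the other variables when they have the same value and agree in their membership of $Y$ and of $Y'$. This substitution uses at most $4|D|+4$ variables and commutes with taking the span. Hence the two spans have the same value in $D$. Now Lemma~\ref{wp} applies. Thus $\mathcal V$ is generated by its free monoid of rank $c$.
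\end{proof}

\section{An algorithm for recognizing SNFB monoids}

\begin{theorem}\label{main}
Let $M$ be a finite monoid that satisfies $\sigma_\ell$ and $\sigma_r$, or whose regular elements form a submonoid.

(I) If some word $\bX_k$ is not an isoterm for $M$, then $M$ embeds into an FB finite monoid.

(II) If $M$ does not satisfy $\sigma_c$, then the following are equivalent:

\quad(i) $M$ is SNFB;

\quad(ii) every word $\bX_k$ is an isoterm for $M$;

\quad(iii) the word $\bX_{2|M|}$ is an isoterm for $M$;

\quad(iv) $M\notin\DS$, or $M$ does not satisfy $\sigma_p$.
\end{theorem}

\begin{proof}
(I) By Lemma~\ref{iso}, $M$ lies in $\DS$ and satisfies $\sigma_p$. By Fact~\ref{ds}(i), every value of $\bz=(ac)^{\omega+1}\cdot b(cb)^\omega$ is a product of two regular elements. If the regular elements form a submonoid, then $M$ satisfies $\bz\approx\bz^{\omega+1}$. So $\sigma_\ell$ and $\sigma_r$ hold under either hypothesis. By Lemmas~\ref{basis} and~\ref{fg} and Birkhoff's theorem, $M$ lies in an FB variety generated by a finite monoid. Now apply Lemma~\ref{embed}.

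(II) Conditions (ii)--(iv) are equivalent by Lemma~\ref{iso}, and (i) implies (ii) by part (I). Suppose that $M$ embeds into an FB finite monoid $N$. Then $\sigma_c$ fails in $N$. By Proposition~\ref{necessary}, $N$ lies in $\DS$ and satisfies $\sigma_p$, and hence so does $M$. Thus (iv) implies (i).
\end{proof}

Condition (iv) and the hypotheses of the theorem can be checked from the multiplication table in polynomial time. Taking $x,y$ in a subgroup and $s=t=1$ shows that $\sigma_c$ makes all subgroups abelian. This gives the following.

\begin{cor}
Let $M$ be a finite monoid that has a non-abelian subgroup and whose regular elements form a submonoid. Then $M$ is SNFB if and only if $\bX_{2|M|}$ is an isoterm for $M$.
\end{cor}

The class of monoids in $\DS$ that satisfy $\sigma_p$, $\sigma_\ell$ and $\sigma_r$ is closed under finite direct products and divisors. It contains all finite completely regular monoids and all finite monoids $S(W)$.

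\begin{cor}
For every finite completely regular monoid $C$ and every finite set of words $W$, the monoid $C\times S(W)$ embeds into an FB finite monoid.
\end{cor}

The first hypothesis of Theorem~\ref{main} cannot be dropped. The monoid $T\times B$ of Theorem~\ref{example} does not satisfy $\sigma_c$ and is SNFB, although already $\bX_1=xt_1x$ is not an isoterm for it.

Our results leave two families of monoids in $\DS$ undecided. The first consists of those that satisfy $\sigma_c$ but not $\sigma_p$. The second consists of those that satisfy $\sigma_p$, fail $\sigma_\ell$ or $\sigma_r$, and generate a variety not containing $T\times B$.

\begin{question}
Is the set of SNFB finite monoids recursive?
\end{question}

\begin{thebibliography}{99}

\bibitem{AM} Aichinger, E., Mayr, P.: \emph{Finitely generated equational classes}, J. Pure Appl. Algebra {\bf 220}, 2816--2827 (2016); arXiv:1403.7938

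\bibitem{Al} Almeida, J.: \emph{Finite Semigroups and Universal Algebra}, World Scientific, Singapore (1994)

\bibitem{Br} Brown, T. C.: \emph{An interesting combinatorial method in the theory of locally finite semigroups}, Pacific J. Math. {\bf 36}, 285--289 (1971)

\bibitem{GR} Green, J. A., Rees, D.: \emph{On semi-groups in which $x^r=x$}, Proc. Cambridge Philos. Soc. {\bf 48}, 35--40 (1952)

\bibitem{GSV} Gusev, S. V., Sapir, O. B., Volkov, M. V.: \emph{Strongly nonfinitely based monoids}, J. Comb. Algebra {\bf 9}, 129--144 (2025); arXiv:2301.12426

\bibitem{JS} Jackson, M. G., Sapir, O. B.: \emph{Finitely based, finite sets of words}, Internat. J. Algebra Comput. {\bf 10}, 683--708 (2000)

\bibitem{Kr} Kruse, R. L.: \emph{Identities satisfied by a finite ring}, J. Algebra {\bf 26}, 298--318 (1973)

\bibitem{Lv} L'vov, I. V.: \emph{Varieties of associative rings. I}, Algebra i Logika {\bf 12}, 269--297 (1973)

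\bibitem{Ma} Mashevitzky, G. I.: \emph{On bases of completely simple semigroup identities}, Semigroup Forum {\bf 30}, 67--76 (1984)

\bibitem{RM} McKenzie, R. N.: \emph{Tarski's finite basis problem is undecidable}, Internat. J. Algebra Comput. {\bf 6}, 49--104 (1996)

\bibitem{OP} Oates, S., Powell, M. B.: \emph{Identical relations in finite groups}, J. Algebra {\bf 1}, 11--39 (1964)

\bibitem{PR} Petrich, M., Reilly, N. R.: \emph{Completely Regular Semigroups}, Wiley, New York (1999)

\bibitem{Ra} Rasin, V. V.: \emph{Varieties of orthodox Clifford semigroups}, Izv. Vyssh. Uchebn. Zaved. Mat., no.~11, 82--85 (1982)

\bibitem{MS} Sapir, M. V.: \emph{Problems of Burnside type and the finite basis property in varieties of semigroups}, Math. USSR Izvestiya {\bf 30}, 295--314 (1988)

\bibitem{MS1} Sapir, M. V.: \emph{Inherently nonfinitely based finite semigroups}, Math. USSR Sbornik {\bf 61}, 155--166 (1988)

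\bibitem{OS} Sapir, O. B.: \emph{The finite basis problem for words with at most two non-linear variables}, arXiv:1403.6430

\bibitem{SV} Sapir, O. B., Volkov, M. V.: \emph{Catalan monoids inherently nonfinitely based relative to finite $\mathcal R$-trivial semigroups}, arXiv:2211.12952

\bibitem{MV} Volkov, M. V.: \emph{The finite basis problem for finite semigroups}, Sci. Math. Jpn. {\bf 53}, 171--199 (2001)

\end{thebibliography}
\end{document}
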